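\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\per}{{\rm per}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A semilinear proof of the stability of periodic traveling waves
in reaction diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Johnson and Zumbrun that diffusively
spectrally stable periodic traveling waves of reaction diffusion systems are
nonlinearly stable under localized perturbations. The regularity assumptions,
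norms and decay rates are the same as theirs. The solution is compared, in the
original coordinates, with a modulated wave carrying one corrector term. The
remainder solves a semilinear equation whose source decays like $t^{-3/2}$, so
a single Duhamel estimate closes the argument. No change of variables is made
and no derivative is lost.
\end{abstract}

\section{Introduction}

This paper concerns localized perturbations of a periodic traveling wave of a
reaction diffusion system on the line. In the frame moving with its speed
$c\in\R$, the wave is a periodic stationary solution $\bar u(x)$ of
\begin{equation}\label{rd}
\mathcal F(u):=u_t-u_{xx}-cu_x-f(u)=0,\qquad u(x,t)\in\R^n .
\end{equation}
Schneider \cite{S1,S2} proved diffusive stability of periodic patterns by
renormalization in Bloch variables. Johnson and Zumbrun \cite{JZ} proved it for
\eqref{rd} with any speed, for $f\in C^K$, $K\ge2$, and perturbations small in
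$L^1\cap H^K$. Related results, which allow nonlocalized phase shifts, are in
\cite{SSSU,JNRZ1}.

Following \cite{DSSS}, the proof in \cite{JZ} works with the
\emph{inverse-modulated} perturbation $u(x+\psi(x,t),t)-\bar u(x)$. Its equation
has rapidly decaying nonlinear terms, but it is quasilinear and loses
derivatives. These are recovered in \cite{JZ} by a nonlinear damping estimate.
They can also be handled by derivative bounds on the Green function (see
\cite{J} and the last remark of \cite{JZ}), by coupling to the equation for
$u-\bar u$ \cite{HJPR,dR}, or by a damping estimate for a second modulated
variable \cite{Z,AdR1,AdR2}. For even stationary patterns, Scheel and Wu
\cite{SW} instead conjugate the equation to a lattice system in normal form.

The \emph{forward-modulated} perturbation $w=u-\bar u(x+\ph(x,t))$ solves a
semilinear equation, but that equation has worse decay properties; see
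\cite{Z} and \cite[\S1.2]{AdR2}. Indeed, $\ph$ decays in $L^2$ like $t^{-1/4}$,
while $w$ and $\ph_x$ decay like $t^{-3/4}$. The source contains the products
$\ph w$ and $\ph\ph_x$, whose size $t^{-1}$ in $L^1$ just fails to be
integrable. One may ask whether a semilinear equation can nevertheless carry
the whole proof.

We show that it can, and so obtain the result of \cite{JZ}, stated as
Theorem~\ref{main} in Section~\ref{s:nonlinear}. We write
\begin{equation}\label{ansatz}
u=\bar u(x+\ph)+b(x+\ph)\,\ph_x+r,
\end{equation}
where the periodic function $b$ is the first-order Taylor coefficient of the
critical Bloch eigenfunction. In the equation for $r$, the undifferentiated
phase multiplies only quantities that decay like $t^{-5/4}$. Since
$\frac14+\frac54=\frac34+\frac34=\frac32$, the source is now integrable in time.
It also contains no derivative of $r$. We therefore need no change of variables,
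no device for recovering derivatives, and no existence theory for a coupled
quasilinear system. The linear estimates are needed only in $L^2$-based norms,
where they follow from Parseval's identity. The cost is one more term in a
Taylor expansion, Lemma~\ref{l:b}.

\medskip
{\bf Note on sources.} Splitting a phase operator off the semigroup, cutting it
off for small times, and defining the phase by Duhamel's formula are ideas taken
from \cite{JZ}. The corrector is the usual wavenumber correction of modulation
theory \cite{DSSS}. The corresponding refinement of the linear decomposition
appears in \cite{JNRZ2}, where it is used to find the asymptotics of the
inverse-modulated perturbation. The closest precedent for $r$ is the ``modified
forward-modulated perturbation'' of Alexopoulos and de Rijk \cite{AdR1,AdR2},
who study nonlocalized data. They use its semilinear equation to control
regularity, and obtain decay from the inverse-modulated equation. Our
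contribution is the observation that, for localized data, the equation for $r$
closes on its own.

\section{Profile and Spectral Stability Assumptions}

Let $\bar u$ be a nonconstant periodic solution of
\begin{equation}\label{profile}
\bar u''+c\bar u'+f(\bar u)=0 .
\end{equation}
After rescaling, its period is $1$. The linearized operator on $L^2(\R)$ and the
Bloch operators on $L^2_\per=L^2(\R/\Z)$ are
\[
L=\partial_x^2+c\partial_x+df(\bar u),\qquad
L_\xi=(\partial_x+i\xi)^2+c(\partial_x+i\xi)+df(\bar u),\quad|\xi|\le\pi .
\]
Differentiating \eqref{profile} gives $L_0\bar u'=0$. We assume throughout:
\begin{enumerate}
\item[(H1)] $f\in C^K(\R^n;\R^n)$ for an integer $K\ge2$. Hence
$\bar u\in C^{K+2}$.
\item[(D1)] The eigenvalue $0$ of $L_0$ is algebraically simple, and is the only
one on the imaginary axis.
\item[(D2)] There is $\theta>0$ with $\Re\sigma(L_\xi)\le-\theta\xi^2$ for
$|\xi|\le\pi$.
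\end{enumerate}

\begin{remark}
We do not need hypothesis (H2) of \cite{JZ} on the family of nearby waves. The
second clause of (D1) is tacit in \cite{JZ}, where the exponential
high-frequency bound depends on it, and is explicit in later work such as
\cite{SW,dR}. The theorem is false without it. To see this, append to \eqref{rd}
the decoupled complex equation $z_t=z_{xx}+cz_x+iz$, with $z=0$ in the profile.
The other hypotheses persist, but if $\int z(x,0)\,dx\ne0$ then $\|z\|_{L^2}$
decays only like $t^{-1/4}$, whatever phase is chosen.
\end{remark}

We use three standard linear facts; see \cite[\S XIII.16]{RS},
\cite[Ch.~1]{He} and \cite[Ch.~VII, IX]{K}.

\emph{Bloch transform.} For $g\in L^2(\R)$ let
$\check g(\xi,x)=\sum_{j\in\Z}e^{-i\xi(x+j)}g(x+j)$. Then
\begin{equation}\label{parseval}
g(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\xi x}\check g(\xi,x)\,d\xi,\qquad
\|g\|_{H^m(\R)}^2\simeq\int_{-\pi}^\pi\|\check g(\xi)\|_{H^m_\per}^2d\xi
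\quad(m=0,1),
\end{equation}
and $\|\check g(\xi)\|_{L^1(0,1)}\le\|g\|_{L^1(\R)}$. The transform of $e^{tL}g$
is $e^{tL_\xi}\check g(\xi)$. If $h$ is bounded and $1$-periodic and the Fourier
transform $\hat\ph$ is supported in $(-\pi,\pi)$, the transform of $h\ph$ is
$h(x)\hat\ph(\xi)$.

\emph{Smoothing.} Each of the operators $A=L$, $A=L_\xi$ generates an analytic
semigroup, and, uniformly in $\xi$,
\begin{equation}\label{smooth}
\|e^{tA}\|_{H^1\to H^1}\lesssim1,\qquad
\|e^{tA}\|_{L^2\to H^1}\lesssim t^{-1/2}\qquad(0<t\le2).
\end{equation}
The operator $e^{L_\xi}$ is compact and norm-continuous in $\xi$, and its nonzero
spectrum is $e^{\sigma(L_\xi)}$.

\emph{Perturbation of a simple eigenvalue.} For some $\eps\in(0,\pi)$ and
$|\xi|\le\eps$, the operator $L_\xi$ has a simple eigenvalue $\mu(\xi)$ with
right and left eigenfunctions $q(\xi),\tilde q(\xi)\in H^2_\per$ and spectral
projection $P(\xi)=q(\xi)\langle\tilde q(\xi),\cdot\,\rangle_{L^2_\per}$. All are
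real-analytic in $\xi$, with $\mu(0)=0$ and $q(0)=\bar u'$.

\begin{lemma}\label{l:b}
There are $a\in\R$ and a real $1$-periodic function $b\in C^2$ such that
\begin{equation}\label{beq}
L_0b+2\bar u''+c\bar u'=a\bar u'
\end{equation}
and, with a suitable normalization of $q$,
\begin{equation}\label{taylor}
\mu(\xi)=ia\xi+O(\xi^2),\qquad
\|q(\xi)-\bar u'-i\xi b\|_{H^1_\per}=O(\xi^2).
\end{equation}
\end{lemma}

\begin{proof}
By (D2), $\mu'(0)=ia$ with $a$ real. Differentiating $L_\xi q=\mu q$ at $\xi=0$
shows that $-i\partial_\xi q(0)$ solves \eqref{beq}. So does its real part $b$,
which is $C^2$ by the equation. Its imaginary part lies in $\ker L_0$, so it
equals $\beta\bar u'$ for some $\beta\in\R$. Replacing $q,\tilde q$ by
$e^{\beta\xi}q,e^{-\beta\xi}\tilde q$ makes $\partial_\xi q(0)=ib$.
\end{proof}

\section{Linear Estimates}

We first dispose of the noncritical modes. Put $\Pi(\xi)=I-P(\xi)$ for
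$|\xi|\le\eps$ and $\Pi(\xi)=I$ otherwise.

\begin{lemma}\label{l:exp}
If $\eps$ is small enough, there is $\delta>0$ such that
$\|e^{tL_\xi}\Pi(\xi)\|_{L^2\to H^1}\lesssim e^{-\delta t}$ for $t\ge1$ and
$|\xi|\le\pi$.
\end{lemma}

\begin{proof}
By (D1)--(D2), the compact operator $e^{L_0}\Pi(0)$ has spectral radius less
than $1$, so some power of it has norm less than $\frac12$. By continuity, the
same power of $e^{L_\xi}\Pi(\xi)$ has norm less than $\frac12$ for
$|\xi|\le\eps$, if $\eps$ is small. By (D2), this argument also applies to
$e^{L_\xi}$ near each point of the compact set $\eps\le|\xi|\le\pi$. Hence
$\|e^{mL_\xi}\Pi(\xi)\|_{L^2\to L^2}\lesssim e^{-\delta m}$ for integers $m\ge0$,
uniformly in $\xi$. Now write $t=\tau+m$ with $1\le\tau<2$ and use
\eqref{smooth}.
\end{proof}

Fix such an $\eps$. For a scalar function $\ph(x,t)$ define
\[
\ell\ph:=\bar u'\ph+b\ph_x,\qquad
Y\ph:=(\ph_t-a\ph_x,\ \ph_{xx},\ \ph_{xt}-\ph_{xxx})^T .
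\]
Thus $\ell\ph$ is the part of \eqref{ansatz} linear in $\ph$, and $Y\ph$ collects
quantities that will decay like second derivatives. Choose a smooth function
$\chi$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. For real $g\in L^1(\R)$
set $\alpha_g(\xi)=\langle\tilde q(\xi),\check g(\xi)\rangle$ and
\begin{equation}\label{sdef}
(s(t)g)(x):=\Re\frac{\chi(t)}{2\pi}\int_{-\eps}^{\eps}
e^{i\xi x+\mu(\xi)t}\alpha_g(\xi)\,d\xi,\qquad R(t):=e^{tL}-\ell s(t).
\end{equation}
Since $\tilde q$ is bounded, $|\alpha_g(\xi)|\lesssim\|g\|_{L^1}$. In particular
$s(t):L^1\to H^m$ is bounded and smooth in $t$ for every $m$. It vanishes for
$t\le1$.

\begin{proposition}\label{p:lin}
For real $g\in L^1\cap L^2$ and $t>0$,
\begin{equation}\label{sbound}
(1+t)^{\frac14}\|s(t)g\|_{H^K}+(1+t)^{\frac34}\|\partial_xs(t)g\|_{H^K}
+(1+t)^{\frac54}\|Ys(t)g\|_{H^K}\lesssim\|g\|_{L^1},
\end{equation}
\begin{equation}\label{Rbound}
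(1+t)^{\frac54}\|R(t)g\|_{H^1}\lesssim
\min\big\{(1+t^{-\frac12})\|g\|_{L^1\cap L^2},\ \|g\|_{L^1\cap H^1}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Since $L$, $\ell$ and $Y$ have real coefficients, it suffices to prove the bounds
with $\Re$ omitted from \eqref{sdef}. By (D2),
\begin{equation}\label{gauss}
\|\xi^je^{\mu(\xi)t}\alpha_g(\xi)\|_{L^2(-\eps,\eps)}
\lesssim(1+t)^{-\frac14-\frac j2}\|g\|_{L^1},\qquad j=0,1,2.
\end{equation}
The Fourier transforms of $s(t)g$, $\partial_xs(t)g$ and $Ys(t)g$ are supported
in $[-\eps,\eps]$. By \eqref{taylor} they equal $e^{\mu t}\alpha_g$ times factors
of size $O(1)$, $O(|\xi|)$ and $O(\xi^2+|\chi'(t)|)$, respectively. As $\chi'$ has
compact support, Plancherel's theorem gives \eqref{sbound}.

For $t\le2$, \eqref{Rbound} follows from \eqref{smooth} and \eqref{sbound}. For
$t\ge2$, the Bloch transform of $R(t)g$ is
\[
e^{tL_\xi}\Pi(\xi)\check g(\xi)
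+\mathbf 1_{|\xi|\le\eps}\,e^{\mu(\xi)t}\alpha_g(\xi)
\big(q(\xi)-\bar u'-i\xi b\big).
\]
Apply Lemma~\ref{l:exp} to the first term, and \eqref{taylor} and \eqref{gauss}
with $j=2$ to the second. Then \eqref{parseval} gives
$\|R(t)g\|_{H^1}\lesssim e^{-\delta t}\|g\|_{L^2}+(1+t)^{-5/4}\|g\|_{L^1}$.
\end{proof}

\section{Nonlinear Stability}\label{s:nonlinear}

We can now prove the main theorem of \cite{JZ}.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(D1)--(D2)}. There are $\eps_0,C>0$ with the following
property. If $E_0:=\|u(\cdot,0)-\bar u\|_{L^1\cap H^K}\le\eps_0$, then the
solution $u$ of \eqref{rd} exists for all $t\ge0$, and there is a function $\psi$
with $\psi(\cdot,t)\in W^{K,\infty}(\R)$ such that, for all $t\ge0$ and
$2\le p\le\infty$,
\begin{align}
\|u-\bar u(\cdot-\psi)\|_{L^p}(t)
&\le CE_0(1+t)^{-\frac12(1-\frac1p)-\frac12},\label{m1}\\
\|u-\bar u(\cdot-\psi)\|_{H^K}(t)+\|(\psi_t,\psi_x)\|_{H^K}(t)
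&\le CE_0(1+t)^{-\frac34},\label{m2}\\
\|u-\bar u\|_{L^p}(t)+\|\psi\|_{L^p}(t)
&\le CE_0(1+t)^{-\frac12(1-\frac1p)},\label{m3}\\
\|u-\bar u\|_{H^K}(t)+\|\psi\|_{H^K}(t)
&\le CE_0(1+t)^{-\frac14}.\label{m4}
\end{align}
\end{theorem}

To avoid minus signs we work with $\ph=-\psi$.

\subsection{The Perturbation Equation}

For a solution $u$ of \eqref{rd} and any smooth real function $\ph(x,t)$, put
\[
W:=\bar u(x+\ph)+b(x+\ph)\ph_x,\qquad r:=u-W .
\]
The next lemma contains the only cancellation used in the nonlinear argument.

\begin{lemma}\label{l:pert}
We have
\begin{equation}\label{req}
(\partial_t-L)(r+\ell\ph)=N,
\end{equation}
where $N$ is a continuous function of $(x,r,\ph,\ph_x,Y\ph)$ satisfying
\begin{equation}\label{Npt}
|N|\lesssim\big(|\ph|+|\ph_x|+|r|\big)\big(|r|+|Y\ph|\big)+\ph_x^2 .
\end{equation}
The constant depends only on $f$, $\bar u$, $c$, $b$ and an upper bound for
$|\ph_x|+|r|$.
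\end{lemma}

\begin{proof}
Let $B(x)$ be the periodic $C^1$ matrix with columns $\bar u'$,
$-(\bar u'+2b'+cb)$ and $b$. For periodic $h$ we have
$L(h\ph)=(L_0h)\ph+(2h'+ch)\ph_x+h\ph_{xx}$. With $L_0\bar u'=0$ and
\eqref{beq}, this gives
\begin{equation}\label{linres}
(\partial_t-L)\ell\ph=B(x)Y\ph .
\end{equation}
Next we compute $\mathcal F(W)$. With $\bar u$, $b$ and their derivatives
evaluated at $x+\ph$,
\begin{align*}
W_t&=\bar u'\ph_t+b\ph_{xt}+\big[b'\ph_x\ph_t\big],\\
W_x&=\bar u'+(\bar u'+b')\ph_x+b\ph_{xx}+\big[b'\ph_x^2\big],\\
W_{xx}&=\bar u''+(2\bar u''+b'')\ph_x+(\bar u'+2b')\ph_{xx}+b\ph_{xxx}\\
&\qquad+\big[(\bar u''+2b''+b''\ph_x)\ph_x^2+3b'\ph_x\ph_{xx}\big],\\
f(W)&=f(\bar u)+df(\bar u)b\,\ph_x+\big[O(\ph_x^2)\big].
\end{align*}
Since $|\ph_t|\lesssim|\ph_x|+|Y\ph|$, the bracketed terms are
$O(\ph_x^2+|\ph_x||Y\ph|)$. Among the other terms of $\mathcal F(W)$, those
containing no derivative of $\ph$ cancel by \eqref{profile}, and the coefficient
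of $\ph_x$ is $-a\bar u'$ by \eqref{beq}. Therefore
\begin{equation}\label{nonlinres}
\mathcal F(W)=B(x+\ph)Y\ph+O(\ph_x^2+|\ph_x||Y\ph|).
\end{equation}
From $\mathcal F(W+r)=0$ and \eqref{linres} we obtain \eqref{req} with
\[
N=\big\{f(W+r)-f(W)-df(\bar u(x))r\big\}+\big\{B(x)Y\ph-\mathcal F(W)\big\}.
\]
The first term is $O((|W-\bar u(x)|+|r|)|r|)$ because $f\in C^2$, and
$|W-\bar u(x)|\lesssim|\ph|+|\ph_x|$. The second is
$O((|\ph|+|\ph_x|)|Y\ph|+\ph_x^2)$ by \eqref{nonlinres}, because $B$ is Lipschitz.
\end{proof}

Since $\|gh\|_{L^1\cap L^2}\lesssim\|g\|_{H^1}\|h\|_{L^2}$, it follows that
\begin{equation}\label{Nnorm}
\|N\|_{L^1\cap L^2}\lesssim
\|(\ph,\ph_x,r)\|_{H^1}\|(r,Y\ph)\|_{L^2}+\|\ph_x\|_{H^1}^2,
\end{equation}
uniformly for $(\ph_x,r)$ in bounded subsets of $H^1$.

\subsection{Integral Representation and Choice of Phase}

The difference $v=u-\bar u$ solves $v_t=v_{xx}+cv_x+f(\bar u+v)-f(\bar u)$, whose
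nonlinearity is Lipschitz from bounded subsets of $H^1$ to $L^2$. By standard
semilinear theory \cite[\S3.3]{He}, the datum $v_0=u(\cdot,0)-\bar u$ yields a
unique maximal solution
\[
v\in C([0,T);H^1)\cap C((0,T);H^2)\cap C^1((0,T);L^2),
\]
and $T=\infty$ if $\|v\|_{H^1}$ stays bounded. We define $\ph$ on $[0,T)$ by
\begin{equation}\label{phint}
\ph(t)=s(t)v_0+\int_0^ts(t-\tau)N(\tau)\,d\tau .
\end{equation}
Although $N$ depends on $\ph$, this is an explicit recursion, as in the method of
steps for delay equations. Indeed, $s(t)=0$ for $t\le1$, so $\ph(t)=0$ for
$t\le1$ and the right side involves $N(\tau)$ only for $\tau\le t-1$. Suppose
$\ph$ is known on $[0,j]\cap[0,T)$ and is smooth in $t$ with values in every
$H^m$. There $N$ is continuous in $(x,t)$ and, by \eqref{Nnorm}, locally bounded
in time in $L^1\cap L^2$. So \eqref{phint} extends $\ph$ to
$[0,j+1]\cap[0,T)$ with the same smoothness. When \eqref{phint} is
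differentiated, all derivatives fall on $s$ and no boundary term appears.

The function $r+\ell\ph$ has the regularity of $v$ and equals $v_0$ at $t=0$.
Apply Duhamel's formula to \eqref{req} and subtract $\ell$ applied to
\eqref{phint}. This gives
\begin{equation}\label{rint}
r(t)=R(t)v_0+\int_0^tR(t-\tau)N(\tau)\,d\tau .
\end{equation}

\subsection{Nonlinear Iteration}

For $0\le t<T$ define the continuous function
\[
\eta(t):=\sup_{0\le\tau\le t}\Big\{(1+\tau)^{\frac14}\|\ph\|_{H^K}
+(1+\tau)^{\frac34}\|\ph_x\|_{H^K}
+(1+\tau)^{\frac54}\big(\|Y\ph\|_{H^K}+\|r\|_{H^1}\big)\Big\},
\]
where the norms are taken at time $\tau$.

\begin{lemma}\label{l:eta}
If $E_0$ is small enough, then $T=\infty$ and $\eta(t)\lesssim E_0$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
Suppose $\eta(t)\le1$. By \eqref{Nnorm},
\[
\|N(\tau)\|_{L^1\cap L^2}\lesssim\eta(t)^2(1+\tau)^{-3/2},\qquad 0\le\tau\le t.
\]
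For $0\le\gamma\le\frac32$ we have
\[
\int_0^t\big(1+(t-\tau)^{-\frac12}\big)(1+t-\tau)^{-\gamma}(1+\tau)^{-\frac32}\,d\tau
\lesssim(1+t)^{-\gamma}.
\]
To see this, split the integral at $t/2$, and for $\tau\ge t/2$ use
$(1+\tau)^{-3/2}\lesssim(1+t)^{-\gamma}(1+t-\tau)^{\gamma-3/2}$. Now apply
Proposition~\ref{p:lin} to \eqref{phint} and \eqref{rint}, taking
$\gamma=\frac14,\frac34,\frac54$. We obtain a constant $C_0\ge1$ such that
\[
\eta(t)\le C_0\big(E_0+\eta(t)^2\big)\qquad\text{whenever }\eta(t)\le1 .
\]
Let $0<E_0<1/(4C_0^2)$, the case $E_0=0$ being trivial. The last inequality then
excludes the value $\eta(t)=2C_0E_0$. Since $\eta(0)=\|v_0\|_{H^1}\le E_0$,
continuity gives $\eta<2C_0E_0$ on $[0,T)$. Thus
$\|v\|_{H^1}\lesssim\|r\|_{H^1}+\|\ph\|_{H^2}$ stays bounded, and $T=\infty$.
\end{proof}

The iteration is now closed. Put
\[
U:=\bar u(x+\ph),\qquad w:=u-U=r+b(x+\ph)\ph_x .
\]
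Since $\ph_t-a\ph_x$ is a component of $Y\ph$, Lemma~\ref{l:eta} gives
\begin{equation}\label{low}
\|w\|_{H^1}+\|(\ph_t,\ph_x)\|_{H^K}\lesssim E_0(1+t)^{-3/4}.
\end{equation}
The higher derivatives of $w$ follow from the smoothing of the heat equation.

\begin{proposition}\label{p:high}
For $E_0$ as in Lemma~\ref{l:eta} and $1\le k\le K$, we have
$\|w(t)\|_{H^k}\lesssim E_0(1+t)^{-3/4}$.
\end{proposition}

\begin{proof}
The case $k=1$ is in \eqref{low}. Assume the bound for some $k\le K-1$. We have
$w(0)=v_0$ and
\begin{gather*}
w_t-w_{xx}-cw_x+w=G:=w+\int_0^1df(U+\sigma w)w\,d\sigma-\mathcal F(U),\\
\mathcal F(U)=\bar u'(x+\ph)(\ph_t-c\ph_x-\ph_{xx})
-\bar u''(x+\ph)(2\ph_x+\ph_x^2).
\end{gather*}
By \eqref{low}, $U$ is bounded in $W^{K,\infty}$ and
$\|\mathcal F(U)\|_{H^{K-1}}\lesssim E_0(1+t)^{-3/4}$. Since $df\in C^k$, each
term in a derivative of $df(U+\sigma w)w$ of order at most $k$ is a bounded
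function times one or more factors $\partial_x^jw$ of total order at most $k$.
Estimate a factor of highest order in $L^2$. The others have order at most $k-1$,
so they are bounded in $L^\infty$. Hence
$\|G\|_{H^k}\lesssim E_0(1+t)^{-3/4}$. The Fourier multiplier
$e^{-t(1+\xi^2-ic\xi)}$ maps $H^k$ to $H^{k+1}$ with norm
$O(t^{-1/2}e^{-t/2})$, so
\[
\|w(t)\|_{H^{k+1}}\lesssim e^{-t}E_0
+E_0\int_0^t\frac{e^{-(t-\tau)/2}}{(t-\tau)^{1/2}}(1+\tau)^{-\frac34}\,d\tau
\lesssim E_0(1+t)^{-\frac34}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\psi=-\ph$. At each time it lies in every $H^m$, hence in $W^{K,\infty}$.
Estimate \eqref{m2} follows from \eqref{low} and Proposition~\ref{p:high}. Apply
the inequality
$\|g\|_{L^p}\le\|g\|_{L^2}^{1/2+1/p}\|g_x\|_{L^2}^{1/2-1/p}$ to $\ph$, $\ph_x$
and $r$, and recall that $\ph_{xx}$ is a component of $Y\ph$. By
Lemma~\ref{l:eta}, uniformly for $2\le p\le\infty$,
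\[
\|\ph\|_{L^p}\lesssim E_0(1+t)^{-\frac12+\frac1{2p}},\quad
\|\ph_x\|_{L^p}\lesssim E_0(1+t)^{-1+\frac1{2p}},\quad
\|r\|_{L^p}\lesssim E_0(1+t)^{-\frac54}.
\]
As $|w|\lesssim|r|+|\ph_x|$, this proves \eqref{m1}. Finally,
\[
u-\bar u=w+\ph\int_0^1\bar u'(x+\sigma\ph)\,d\sigma,
\]
and the integral is bounded in $W^{K,\infty}$ by \eqref{low}. So \eqref{m3} and
\eqref{m4} follow from the bounds on $w$ and $\ph$.
\end{proof}

\begin{remark}
Smallness of $v_0$ in $H^K$ was needed only in Proposition~\ref{p:high}. Thus
\eqref{m1} and \eqref{m3} hold for $f\in C^2$ and data small in $L^1\cap H^1$.
Under these assumptions Lemma~\ref{l:eta} also gives the finer description
\[
\|u-\bar u(\cdot-\psi)+b(\cdot-\psi)\psi_x\|_{H^1}(t)
\lesssim(1+t)^{-5/4}\|v_0\|_{L^1\cap H^1}.
\]
The argument does rely on the decay of the phase itself. It therefore does not
cover the nonlocalized perturbations treated in \cite{SSSU,JNRZ1,dR,AdR2}.
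\end{remark}

\end{document}
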